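\documentclass[a4paper,12pt,fleqn,parskip=half]{scrartcl}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Eucl}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ct}{\mathrm{C}}
\newcommand{\Rsc}{\mathrm{R}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{A short construction of the instantaneously complete Yamabe~flow on hyperbolic space}
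\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Schulz's theorem that every conformal metric on hyperbolic space of dimension $m\geq3$ is the initial metric of a global, instantaneously complete Yamabe flow.
The flow is a limit of flows on a flat torus, so no boundary value problem has to be solved, and one elementary barrier lemma yields all the uniform pointwise bounds.
A second, independent argument shows that the flow is unique, without any assumption of symmetry or growth.
\end{abstract}

Hamilton's Yamabe flow \cite{Hamilton} deforms a metric within its conformal class at a rate given by its scalar curvature.
On closed manifolds its long-time behaviour is well understood, see for instance Ye \cite{Ye}.
On open manifolds one has to decide which solution to look for.
For surfaces, Giesen and Topping \cite{GT,Topping} showed that there is exactly one solution which is complete at all positive times, whatever the initial metric.

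Schulz \cite{S1} carried the existence statement over to hyperbolic space $(\Hyp,g_{\Hyp})$ of dimension $m\geq3$, for initial metrics whose conformal factor and scalar curvature are bounded from above.
He removed both hypotheses in \cite{S2}, which contains the simplest proof known to us.
Both papers exhaust $\Hyp$ by balls and solve a nonlinear Dirichlet problem on each of them.
This requires compatible boundary data, a short-time existence theorem and a continuation argument.
The passage to the limit then rests on curvature and gradient estimates in \cite{S1}, and on an integral estimate and a cutoff argument in \cite{S2}.

The purpose of this note is to show that these steps can be dispensed with.
We place the Poincar\'e ball in a flat torus, make the initial metric large outside the ball, and run the flow on the torus.
The exterior stays large for a long time, and this forces the limit flow in the ball to be complete.

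\begin{defn*}
Let $h$ be a smooth metric on a manifold $M$.
By a \emph{Yamabe flow} conformal to $h$ we mean a family $g(t)=v(\cdot,t)h$, with $0<v\in\Ct^{2;1}(M\times[0,T])$, which solves $\partial_tg=-\Rsc_g\,g$.
Here $\Rsc_g$ is the scalar curvature, and $\Ct^{2;1}$ stands for two continuous derivatives in space and one in time.
The flow is \emph{instantaneously complete} if $g(t)$ is complete whenever $t>0$.
\end{defn*}

Throughout, $m\geq3$, $\eta=\frac{m-2}{4}$ and $p=1+\frac1\eta$.
The transformation law for scalar curvature turns the flow equation into
\begin{align}\label{eq:v}
\partial_tv=-v\,\Rsc_{vh}=-\Rsc_h+\frac{m-1}{\eta}\,\frac{\Delta_hv^\eta}{v^\eta}.
\end{align}
The letter $u$ is reserved for the conformal factor relative to the \emph{Euclidean} metric $g_{\Eucl}$.
If $g=u\,g_{\Eucl}$ and $U=u^\eta$, then \eqref{eq:v} reads
\begin{align}\label{eq:U}
\partial_tU=(m-1)\,U^{-\frac1\eta}\Delta U.
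\end{align}
The Euclidean ball $B_r=B_r(0)\subset\R^m$ carries the hyperbolic metric
\begin{align*}
h_r=\frac{4r^2}{(r^2-\abs{x}^2)^2}\,g_{\Eucl},\qquad \Rsc_{h_r}=-m(m-1),
\end{align*}
and we identify $(\Hyp,g_{\Hyp})$ with $(B_1,h_1)$.

\begin{thm}[Existence; Schulz \cite{S1,S2}]\label{thm:existence}
Let $g_0$ be a conformal metric on $\Hyp$ which is locally of class $\Ct^{2,\alpha}$ for some $0<\alpha<1$.
Then there is a Yamabe flow $(g(t))_{t\geq0}$ on $\Hyp$ with $g(0)=g_0$ and
\begin{align}\label{eq:bigbang}
g(t)\geq m(m-1)\,t\,g_{\Hyp}\qquad\text{for all }t>0.
\end{align}
In particular, the flow is instantaneously complete, and $g(t)\to g_0$ locally in $\Ct^2$ as $t\searrow0$.
\end{thm}

\begin{rem*}
This contains the main theorem of \cite{S1} and is the form proved in \cite{S2}.
The local bounds in Lemma~\ref{lem:local}, the profile $(1-\abs{x}^2)^2$ behind the lower one, and the concluding compactness argument are taken from \cite{S2}.
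What differs is the approximation on a torus and the derivation of the bounds.
Hyperbolic metrics on smaller and larger discs serve as barriers in the two-dimensional theory \cite{GT}.
Initial data which are infinite on a set were studied by Chasseigne and V\'azquez \cite{CV} for the fast diffusion equation, in another range of exponents.
\end{rem*}

\begin{thm}[Uniqueness]\label{thm:uniqueness}
Let $g(t)$ and $\tilde g(t)$, $t\in[0,T]$, be Yamabe flows conformal to $g_{\Hyp}$, and let $g(t)$ be instantaneously complete.
If $\tilde g(0)\leq g(0)$, then $\tilde g(t)\leq g(t)$ for every $t\in[0,T]$.

Consequently, an instantaneously complete Yamabe flow conformal to $g_{\Hyp}$ is determined by its initial metric, and it satisfies \eqref{eq:bigbang}.
\end{thm}

\begin{rem*}
In \cite[Theorem 2]{S1} the comparison is proved under the assumptions that $\tilde g(0)\leq b\,g_{\Eucl}$ for some constant $b$ and that $g(t)$ satisfies \eqref{eq:bigbang}.
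The bound \eqref{eq:bigbang} is derived there from completeness for rotationally symmetric flows and conjectured in general.
Uniqueness is recorded as open in \cite{S2}, and we know of no later solution.

Our proof integrates the equation in time, as Herrero and Pierre \cite{HP} did for fast diffusion on $\R^m$.
Related potentials appear in the uniqueness proofs of Topping and Yin \cite{TY} for surfaces and of Huang and Peng \cite{HuangPeng} for the Chern--Ricci flow.
The last step adapts a convexity argument which Marcus and V\'eron \cite{MV} used for the equation $\Delta u=u^q$.
\end{rem*}

Apart from Schauder's fixed point theorem, the results we quote concern linear equations only.
They are stated in the appendix.

\section{Existence}

We first bound an arbitrary flow locally in terms of its initial metric.
We then solve the equation on a torus and pass to the limit.

\subsection{Local bounds}

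\begin{lem}[Barriers]\label{lem:barrier}
Let $g(t)=v(\cdot,t)h$, $t\in[0,T]$, be a Yamabe flow on an open ball $D$, and let $c,\lambda\in\R$ with $-\Rsc_h>\lambda$ in $D$.
Suppose that $v>c+\lambda t$ at time $t=0$, and at all times outside a fixed compact subset of $D$.
Then $v>c+\lambda t$ in $D\times[0,T]$.
The same holds with all three inequalities reversed.
\end{lem}

\begin{proof}
Otherwise there is a first time $t>0$ at which $v=c+\lambda t$ at some point.
This point is a minimum of $v(\cdot,t)$, and $\partial_tv\leq\lambda$ there.
But at a spatial minimum, \eqref{eq:v} gives $\partial_tv\geq-\Rsc_h>\lambda$.
The reversed case is symmetric.
\end{proof}

\begin{lem}[Local bounds]\label{lem:local}
For every $r>0$ there is a constant $C=C(m,r)$ such that any Yamabe flow $u(\cdot,t)g_{\Eucl}$ defined on a neighbourhood of $\overline B_r(y)$ satisfies
\begin{align*}
\min_{\overline B_r(y)}u(\cdot,0)-Ct\leq u(y,t)\leq\max_{\overline B_r(y)}u(\cdot,0)+Ct.
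\end{align*}
\end{lem}

\begin{proof}
Let $\varphi=1-\abs{x-y}^2/r^2$.
We apply Lemma~\ref{lem:barrier} on $B_r(y)$ with two background metrics.
Both equal $g_{\Eucl}$ at $y$, so that $v(y,t)=u(y,t)$.

The metric $h=\varphi^{-2}g_{\Eucl}$ has constant scalar curvature $-4m(m-1)/r^2$.
The factor $v=u\varphi^2\leq u$ tends to zero at the boundary, uniformly in time.
Hence $v<c+Ct$ whenever $c>\max u(\cdot,0)$ and $C>-\Rsc_h$.

The metric $h=\varphi^{2/\eta}g_{\Eucl}$ has scalar curvature
\begin{align*}
\Rsc_h=-\frac{m-1}{\eta}\,\frac{\Delta(\varphi^2)}{\varphi^{2p}}
=\frac{m-1}{\eta r^2}\,\frac{4(m+2)\varphi-8}{\varphi^{2p}}.
\end{align*}
This is negative near the boundary, so $\Rsc_h<C$ for some $C=C(m,r)$.
The factor $v=u\varphi^{-2/\eta}\geq u$ tends to infinity at the boundary, uniformly in time.
Hence $v>c-Ct$ whenever $c<\min u(\cdot,0)$.
\end{proof}

\subsection{Approximation on a torus}

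Let $\Tor=\R^m/6\mathbb{Z}^m$ with its flat metric.
We regard $\overline B_2$ as a subset of $\Tor$.
For smooth data the next lemma is a special case of the theory on closed manifolds \cite{Hamilton,Ye}.
Since constants solve \eqref{eq:U}, a direct proof takes only a few lines.

\begin{lem}[Flow on the torus]\label{lem:torus}
For every $0<U_0\in\Ct^{2,\alpha}(\Tor)$ and every $T>0$, equation \eqref{eq:U} has a positive solution $U\in\Ct^{2;1}(\Tor\times[0,T])$ with $U(\cdot,0)=U_0$.
\end{lem}

\begin{proof}
Let $V$ be a H\"older continuous function on $\Tor\times[0,T]$ with values in $I=[\min U_0,\max U_0]$.
Put $a_V=(m-1)V^{-1/\eta}$, and let $SV$ solve the linear problem $\partial_tU=a_V\Delta U$, $U(\cdot,0)=U_0$ (Proposition~\ref{prop:linear}\,\ref{it:solve}).
By the maximum principle, $SV$ takes values in $I$.
By Proposition~\ref{prop:linear}\,\ref{it:KS}, applied to the periodic lift, $\nm{SV}_{\Ct^{\beta;\beta/2}}\leq C$ with $\beta$ and $C$ independent of $V$.
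Thus $S$ maps the nonempty, convex, compact set
\begin{align*}
\bigl\{V\colon\Tor\times[0,T]\to I \bigm| \nm{V}_{\Ct^{\beta;\beta/2}}\leq C\bigr\}\subset\Ct^0(\Tor\times[0,T])
\end{align*}
into itself.
For $V,V'$ in this set, $(\partial_t-a_{V'}\Delta)(SV'-SV)=(a_{V'}-a_V)\Delta SV$.
The maximum principle gives $\abs{SV'-SV}\leq T\sup\abs{a_{V'}-a_V}\,\sup\abs{\Delta SV}$, so $S$ is continuous.
By Schauder's theorem it has a fixed point, and a fixed point solves \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Write $g_0=u_0\,g_{\Eucl}$.
For integers $k\geq2$ choose smooth functions $0\leq\chi_k\leq1$ with compact support in $B_1$ and $\chi_k=1$ on $B_{1-1/k}$.
Lemma~\ref{lem:torus} provides Yamabe flows $g_k(t)=u_k(\cdot,t)g_{\Eucl}$ on $\Tor\times[0,k]$ with
\begin{align*}
u_k(\cdot,0)=\chi_ku_0+(1-\chi_k)\,k.
\end{align*}

\emph{Lower bound.}
Fix $T>0$, $1<r\leq2$ and $0<\lambda<m(m-1)$, and let $\rho=\frac{1+r}{2}$.
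On every closed ball of radius $\rho-1$ with centre on $\partial B_\rho$ we have $u_k(\cdot,0)=k$.
Lemma~\ref{lem:local} therefore gives $u_k\geq k-CT$ on $\partial B_\rho\times[0,T]$, with $C$ independent of $k$.
Since $h_r$ is bounded on $\overline B_\rho$, the inequality
\begin{align}\label{eq:lower}
g_k(t)>\lambda t\,h_r
\end{align}
holds on $\partial B_\rho\times[0,T]$ for all large $k$, and by continuity near this set.
It also holds at $t=0$.
By Lemma~\ref{lem:barrier} with $h=h_r$ and $c=0$, it holds in $B_\rho\times[0,T]\supset B_1\times[0,T]$.
In particular, taking $r=2$ and $\lambda=1$, we have $u_k>t$ in $B_1\times[0,T]$ for large $k$.

\emph{Convergence.}
Fix $T>0$ and $s<1$.
For large $k$ we have $u_k(\cdot,0)=u_0$ on $B_{(1+s)/2}$.
Lemma~\ref{lem:local} and the preceding step then yield constants $c,C>0$, independent of $k$, such that
\begin{align*}
\frac{c}{1+C}\leq\max\{c-Ct,\,t\}\leq u_k\leq C\qquad\text{in }\overline B_s\times[0,T].
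\end{align*}
So $U_k=u_k^\eta$ is uniformly bounded there, and \eqref{eq:U} is a uniformly parabolic linear equation for $U_k$.
On a slightly smaller ball, Proposition~\ref{prop:linear}\,\ref{it:KS} bounds $U_k$, and hence the coefficient $U_k^{-1/\eta}$, in some $\Ct^{\beta;\beta/2}$.
After shrinking the ball once more, part \ref{it:Schauder} bounds $U_k$ in $\Ct^{2+\beta;1+\beta/2}$, up to time $t=0$.
As $s$ and $T$ are arbitrary, a diagonal subsequence converges locally in $\Ct^{2;1}$ on $B_1\times[0,\infty[$ to a positive solution of \eqref{eq:U}.

The limit defines a Yamabe flow $g(t)$ with $g(0)=g_0$, and $g(t)\geq\lambda t\,h_r$ by \eqref{eq:lower}.
Letting $\lambda\nearrow m(m-1)$ and $r\searrow1$ proves \eqref{eq:bigbang}.
\end{proof}

\section{Uniqueness}

The comparison in Theorem~\ref{thm:uniqueness} is proved without reference to the previous section.
We write $L=p(m-1)\Delta$, so that \eqref{eq:U} becomes $\partial_tU^p=LU$.
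A dot denotes the time derivative, and $z_+=\max\{z,0\}$.

\subsection{Comparison of potentials}

By a \emph{potential} on $B_r$ we mean a function $X$ on $B_r\times[0,T]$ such that $X$ and $\dot X$ are continuous and $X(\cdot,0)=0$.
A Yamabe flow has the potential
\begin{align}\label{eq:W}
W(x,t)=\int_0^tU(x,\tau)\,\dd\tau,\qquad LW=\dot W^p-U(\cdot,0)^p.
\end{align}
For the flow $m(m-1)t\,h_r$, which starts from zero, we obtain
\begin{align}\label{eq:P}
P_r(x,t)=\frac{t^{1+\eta}}{1+\eta}\biggl(\frac{4m(m-1)r^2}{(r^2-\abs{x}^2)^2}\biggr)^{\eta},\qquad LP_r=\dot P_r^{\,p}\quad\text{in }B_r.
\end{align}
Differential inequalities for continuous functions are understood in the barrier sense.
That is, $Lf\geq c$ at $x_0$ means that some $\Ct^2$ function $\zeta\leq f$ near $x_0$ satisfies $\zeta(x_0)=f(x_0)$ and $L\zeta(x_0)\geq c$, and $Lf\leq c$ means $L(-f)\geq-c$.
If $Lf\geq0$ everywhere, then $f$ is subharmonic, because $f-H+\varepsilon\abs{x}^2$ has no local maximum for harmonic $H$ and $\varepsilon>0$.
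Subtracting multiples of $\abs{x}^2$ on small balls, we see that $Lf\geq\mu$ with $\mu$ continuous implies the same inequality between distributions.

\begin{lem}[Comparison]\label{lem:comparison}
Let $X,Y$ be potentials on $B_r$, and let $\mu\geq0$ be continuous on $B_r$.
Suppose that $LX\geq(\dot X_+)^p$ and $LY\leq(\dot Y_+)^p-\mu$ at every time.
Then
\begin{align*}
\Phi=\max_{t\in[0,T]}(X-Y)(\cdot,t)
\end{align*}
is continuous, nonnegative and subharmonic, and $L\Phi\geq\mu$ in $\{\Phi>0\}$.
In particular, if $\Phi\to0$ at $\partial B_r$, then $X\leq Y$.
\end{lem}

\begin{proof}
Continuity is clear, and $\Phi\geq0$ because $X=Y$ at $t=0$.
At a zero of $\Phi$, the barrier $\zeta=0$ shows $L\Phi\geq0$.
If $\Phi(x_0)>0$, the maximum is attained at a time $t_0>0$, so $\dot X\geq\dot Y$ at $(x_0,t_0)$.
Hence $L(X-Y)\geq\mu$ at that point, and $(X-Y)(\cdot,t_0)$ touches $\Phi$ from below at $x_0$.
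\end{proof}

\begin{lem}[Upper bound]\label{lem:upper}
Let $u\,g_{\Eucl}$ and $\tilde u\,g_{\Eucl}$ be Yamabe flows on a neighbourhood of $\overline B_r$ with $\tilde u(\cdot,0)\leq u(\cdot,0)$.
Then the potential $Z=\int_0^t(\tilde U-U)_+\,\dd\tau$ satisfies
\begin{align}\label{eq:Z}
LZ\geq(U+\dot Z)^p-U^p\qquad\text{and}\qquad Z\leq P_r\qquad\text{in }B_r\times[0,T].
\end{align}
\end{lem}

\begin{proof}
The first assertion is a form of Kato's inequality.
Fix $(x_0,t)$, and let $E$ be the set of times $\tau\leq t$ at which $\tilde U(x_0,\tau)>U(x_0,\tau)$.
The function $\zeta=\int_E(\tilde U-U)(\cdot,\tau)\,\dd\tau$ touches $Z(\cdot,t)$ from below at $x_0$, and there
\begin{align*}
L\zeta=\int_E\partial_\tau(\tilde U^p-U^p)\,\dd\tau=(\tilde U^p-U^p)_+(x_0,t)=(U+\dot Z)^p-U^p.
\end{align*}
In particular $LZ\geq\dot Z^p$, so Lemma~\ref{lem:comparison} applies to $X=Z$ and $Y=P_r$ with $\mu=0$.
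We have $Z\leq Ct$ on $\overline B_r$, whereas $P_r=\omega(x)t^{1+\eta}$ with $\omega\to\infty$ at $\partial B_r$.
Thus $\Phi\leq C(C/\omega)^{1/\eta}\to0$ at $\partial B_r$.
\end{proof}

\subsection{The role of completeness}

\begin{lem}[Lower bound]\label{lem:complete}
The potential $W$ of an instantaneously complete Yamabe flow on $B_1$ satisfies $W\geq P_1$.
\end{lem}

\begin{proof}
It suffices to treat flows whose initial metric $u_0\,g_{\Eucl}$ is complete, since we may start at time $\varepsilon>0$ and let $\varepsilon\searrow0$.
Fix $r>1$ and apply Lemma~\ref{lem:comparison} on $B_1$ to $X=P_r$, $Y=W$ and $\mu=U(\cdot,0)^p=u_0^{(m+2)/4}$.
The subharmonic function $\Phi$ is bounded, as $0\leq\Phi\leq P_r(\cdot,T)$.
By Proposition~\ref{prop:Littlewood}, it has a radial limit $\Phi^*(\vartheta)$ for almost every $\vartheta\in\Sp^{m-1}$, and
\begin{align*}
\int_{\{\Phi>0\}}(1-\abs{x})\,\mu\,\dd x<\infty.
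\end{align*}
If $\Phi^*(\vartheta)>0$, then the ray $s\mapsto s\vartheta$ eventually stays in $\{\Phi>0\}$.
By Fubini's theorem, $\int_0^1(1-s)\,\mu(s\vartheta)\,\dd s<\infty$ for almost every such $\vartheta$.
Moreover,
\begin{align*}
\sqrt{u_0(s\vartheta)}\leq(1-s)^{-\frac2m}+(1-s)\,\mu(s\vartheta).
\end{align*}
Indeed, if $\sqrt{u_0}>(1-s)^{-2/m}$, then $(1-s)u_0^{m/4}>1$ and so $(1-s)\mu>\sqrt{u_0}$.
Since $m>2$, these rays have finite length, which completeness forbids.
Therefore $\Phi^*=0$ almost everywhere.

By dominated convergence, the mean of $\Phi\geq0$ over $\partial B_s$ tends to zero as $s\nearrow1$.
This mean is nondecreasing in $s$, so $\Phi\equiv0$.
Thus $W\geq P_r$, and we let $r\searrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Let $W$ be the potential of $g(t)$, and let $Z$ be as in Lemma~\ref{lem:upper}.
That lemma, with $r\nearrow1$, and Lemma~\ref{lem:complete} give
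\begin{align*}
0\leq Z\leq P_1\leq W.
\end{align*}
For integers $n\geq0$ put $Y_n=W-\frac n2Z$.
We use \eqref{eq:W}, \eqref{eq:Z} and twice the fact that the convex function $z\mapsto(z_+)^p$ lies above its tangent at $z=U$.
This yields
\begin{align*}
LY_n\leq U^p-\tfrac n2\bigl((U+\dot Z)^p-U^p\bigr)
\leq U^p-\tfrac n2\,pU^{p-1}\dot Z
\leq\bigl((\dot Y_n)_+\bigr)^p.
\end{align*}
We show by induction that $Y_n\geq P_1$, the case $n=0$ being known.
If $Y_n\geq P_1$, then $Y_{n+1}\geq\frac12P_1$.
For each $r>1$ it follows that $Y_{n+1}\geq P_r$ near $\partial B_1$ at all times, and hence everywhere in $B_1$ by Lemma~\ref{lem:comparison}.
Letting $r\searrow1$ completes the induction.

In particular, $\frac n2Z\leq W$ for every $n$.
Therefore $Z\equiv0$, that is, $\tilde g(t)\leq g(t)$.

Uniqueness follows by exchanging the two flows.
To obtain \eqref{eq:bigbang}, take for $\tilde g(t)$ the flow which Theorem~\ref{thm:existence} produces from any smooth conformal metric below $g(0)$.
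\end{proof}

\begin{rem*}
Lemma~\ref{lem:upper} also recovers the remaining theorem of \cite{S1}: a Yamabe flow on $\R^m$ with $u(x,0)\leq b\abs{x}^{-4}$ is never complete.
Indeed, $P_r\to0$ locally as $r\to\infty$, so conformally flat flows on $\R^m$ preserve the order of their initial metrics.
The given flow therefore stays below the shrinking sphere $4\bigl(c-m(m-1)t\bigr)(1+\abs{x}^2)^{-2}g_{\Eucl}$ on $[0,T]$, provided $c$ is large.
\end{rem*}

\appendix
\section{Auxiliary results}

We state the classical facts used above.
The parabolic H\"older spaces are denoted by $\Ct^{\beta;\beta/2}$ and $\Ct^{2+\beta;1+\beta/2}$.

\begin{prop}[Linear parabolic theory]\label{prop:linear}
Let $D'\Subset D\subset\R^m$ be balls, $0<\alpha<1$ and $\Lambda,T>0$.
Let $U\in\Ct^{2;1}(\overline D\times[0,T])$ solve $\partial_tU=a\Delta U$, where $a$ is continuous and
\begin{align*}
\Lambda^{-1}\leq a\leq\Lambda,\qquad \abs{U}\leq\Lambda,\qquad \nm{U(\cdot,0)}_{\Ct^{2,\alpha}(\overline D)}\leq\Lambda.
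\end{align*}
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{it:KS}
There are $0<\beta\leq\alpha$ and $C$, depending only on $m,\alpha,\Lambda,T,D,D'$, such that $\nm{U}_{\Ct^{\beta;\beta/2}(\overline{D'}\times[0,T])}\leq C$.
\item\label{it:Schauder}
If in addition $\nm{a}_{\Ct^{\beta;\beta/2}(\overline D\times[0,T])}\leq\Lambda$ for some $0<\beta\leq\alpha$, then the norm of $U$ in $\Ct^{2+\beta;1+\beta/2}(\overline{D'}\times[0,T])$ is bounded in terms of $\beta$ and the same data.
\end{enumerate}
On a flat torus $\Tor$ the following holds for $0<\beta<1$.
\begin{enumerate}[label={\normalfont(\roman*)},start=3]
\item\label{it:solve}
Given $0<a\in\Ct^{\beta;\beta/2}(\Tor\times[0,T])$ and $U_0\in\Ct^{2,\beta}(\Tor)$, the problem $\partial_tU=a\Delta U$, $U(\cdot,0)=U_0$ has a unique solution in $\Ct^{2+\beta;1+\beta/2}(\Tor\times[0,T])$.
\end{enumerate}
\end{prop}

Part \ref{it:KS} is the H\"older estimate of Krylov and Safonov \cite{KS}, see also \cite[Chapter VII]{Lieberman}.
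To include $t=0$, apply the interior estimate for strong solutions with bounded right-hand side to $U-U(\cdot,0)$, extended by zero to negative times.
Parts \ref{it:Schauder} and \ref{it:solve} are the local Schauder estimate and the solvability of the Cauchy problem, here with periodic data \cite[Theorems IV.10.1 and IV.5.1]{LSU}.

The last statement is needed only in Lemma~\ref{lem:complete}.
It follows from the Riesz decomposition, Fatou's theorem and the radial limit theorem of Littlewood and Privalov, all of which can be found in \cite[Chapter 4]{AG}.

\begin{prop}[Bounded subharmonic functions]\label{prop:Littlewood}
Let $\Phi$ be bounded and subharmonic in $B_1\subset\R^m$.
Then $1-\abs{x}$ is integrable with respect to the measure $\Delta\Phi$, and $\lim_{s\nearrow1}\Phi(s\vartheta)$ exists for almost every $\vartheta\in\Sp^{m-1}$.
\end{prop}

\end{document}
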